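# A short proof of local and global well-posedness for the Schrödinger–KdV system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of Y. Wu's theorems on the Schrödinger–KdV system on the line. The local theorem follows from one pointwise criterion for multipliers, proved by Cauchy–Schwarz. The criterion gives both coupling estimates with only two frequency regions, and it also gives the KdV bilinear estimate. For the global theorem we replace the I-method by a fixed-time differential inequality based on conservation of momentum. This lowers the regularity required from $H^{1/2+}\times H^{1/2+}$ to $H^{1/2}\times L^2$.

## 1. Introduction

Let $\alpha,\beta,\gamma\in\mathbb R$. We consider, for $x,t\in\mathbb R$,

$$
\begin{aligned}
iu_t+u_{xx}&=F, & F&=\alpha uv+\beta|u|^2u,\\
v_t+v_{xxx}&=G_x, & G&=\gamma|u|^2-\tfrac12v^2,
\end{aligned}
\tag{1.1}
$$

with data $(u_0,v_0)\in H^s\times H^l$.

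**Theorem 1 (local well-posedness).** Assume

$$
l>-\tfrac34,\qquad l<4s,\qquad s-2\le l<s+1, \tag{1.2}
$$

and assume $s\ge0$ if $\beta\ne0$. For every $R$ there is $T>0$ such that all data of norm at most $R$ in $H^s\times H^l$ give a solution in $C([-T,T];H^s\times H^l)$. The solution is unique in the Bourgain class defined in Section 4, and its dependence on the data is Lipschitz.

**Theorem 2 (global well-posedness).** Let $\alpha\gamma>0$ and let $v_0$ be real. Assume (1.2), $s\ge\frac12$ and $l\ge0$. Then (1.1) is globally well-posed in $H^s\times H^l$. In particular this holds in $H^s\times H^s$ for every $s\ge\frac12$, and in $H^{1/2}\times L^2$.

Theorem 1 is [Wu, Theorem 1.1], including the edge $l=s-2$ and the corner $H^{-3/16+}\times H^{-3/4+}$. Theorem 2 contains [Wu, Theorem 1.3], which is the case $\frac12<s=l<1$. For completeness, Section 7 proves Wu's remaining theorem, that the restriction $l<4s$ is sharp up to equality.

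### Previous results

*Local theory.* Wu's theorem improved results of Bekiranov–Ogawa–Ponce [BOP] and Corcho–Linares [CL]. His proof uses seven weighted bilinear estimates, interpolation with Strichartz estimates, and a separate frequency and modulation case analysis for each coupling term. It quotes the KdV estimate of Kenig–Ponce–Vega [KPV].

Guo–Wang [GW] and Wang–Cui [WC] reached $l=-\frac34$. Correia–Linares–Silva [CLS] widened the strip to $-2<s-l<3$, starting from Wu's region and using [KPV], normal forms and frequency-restricted estimates. Ban–Chen–Zhang [BCZ] obtained the closed region
$$\max(-\tfrac34,s-3)\le l\le\min(4s,s+2),$$
with $s\ge0$ if $\beta\neq0$. They prove Bourgain space estimates using [CL] and modulation case analysis, and then use $U^p$–$V^p$ spaces and normal forms. We do not reprove these larger local ranges.

*Global theory.* For $\alpha\gamma>0$, global well-posedness in $H^1\times H^1$ is proved in [CL]. Pecher [P] used the I-method to reach $s=l>\frac35$ for $\beta=0$, and $s=l>\frac23$ in general. Wu reached $s=l>\frac12$ by combining Pecher's almost conservation laws with a second family of multilinear estimates and a refined lifespan bound. The best previous result that I know is that of [CLS], which extends this to $s,l>\frac12$ by persistence of regularity.

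### What is new

1. **One criterion gives all three bilinear estimates.** Modulations are treated once, in Lemma 4. What remains is to compare the sizes of explicit polynomials. No dyadic decomposition, interpolation or Strichartz estimate is used for these bounds, and the estimate of [KPV] is proved rather than quoted.

2. **The global proof uses neither the energy nor the I-method.** When $\alpha\gamma>0$, conservation of momentum bounds the whole $H^{1/2}\times L^2$ norm in terms of the *positive* frequencies of $u$. Those frequencies do not resonate with $v$. One correction then gives an inequality of the form $|E'|\lesssim E\log E$, with no space-time estimate and no quantitative lifespan.

3. **The global range is larger.** To my knowledge, the cases $s=\frac12$ or $0\le l\le\frac12$ of Theorem 2 are new.

The function spaces are Bourgain's [B], and the Cauchy–Schwarz argument goes back to [KPV]. The symmetric multiplier formulation follows Tao [T1], and related integral criteria appear in [CLS]. The conservation laws are due to Tsutsumi [Ts]. Correcting a quadratic functional is the usual normal form idea, and our quartic correction is of the kind used for cubic NLS in [KT, CCT].

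Apart from Sobolev's inequality, the only results we quote are the three linear facts stated in Section 4.

**Notation.** We write $\langle x\rangle=(1+x^2)^{1/2}$, and $A\approx B$ means $A\lesssim B\lesssim A$. The Fourier transform is normalized so that $\widehat{fg}=\hat f*\hat g$. The Bourgain norms are

$$
\|u\|_{X^{s,b}}=\|\langle\xi\rangle^s\langle\tau+\xi^2\rangle^b\hat u\|_{L^2_{\xi,\tau}},\qquad
\|v\|_{Y^{l,b}}=\|\langle\xi\rangle^l\langle\tau-\xi^3\rangle^b\hat v\|_{L^2_{\xi,\tau}}.
$$

## 2. A pointwise criterion

**Lemma 3.** Let $p>1$.

(a) If $0\le q\le p$, then $\int\langle\sigma\rangle^{-p}\langle\sigma-y\rangle^{-q}\,d\sigma\lesssim\langle y\rangle^{-q}$.

(b) If $P$ is a real polynomial with leading term $\lambda x^d$, where $1\le d\le3$, then
$$\int\big(|P'|+|\lambda|^{1/d}\big)\langle P\rangle^{-p}\,dx\le C_p.$$

*Proof.* (a) The integrand does not decrease if we put the exponent $-q$ on the larger bracket and $-p$ on the smaller. The larger bracket is $\gtrsim\langle y\rangle$, and the remaining factor has bounded integral.

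(b) For the first term, substitute $y=P(x)$ on each interval of monotonicity. For the second, factor $P$ over $\mathbb C$ with roots $z_i$, so that $|P(x)|\ge|\lambda|\min_i|x-\operatorname{Re}z_i|^d$. Then $\int\langle P\rangle^{-p}\le d\int\langle\lambda x^d\rangle^{-p}dx\lesssim|\lambda|^{-1/d}$. ∎

Let $(\phi_1,\phi_2,\phi_3)$ be either $(-\xi^2,\xi^2,\xi^3)$ or $(\xi^3,\xi^3,\xi^3)$. On the plane $\Gamma=\{\xi_1+\xi_2+\xi_3=0\}$ put

$$
\Phi=\sum_j\phi_j(\xi_j),\qquad M=\max_j\langle\xi_j\rangle .
$$

Let $\{i,j,k\}=\{1,2,3\}$. For fixed $\xi_j\neq0$, the function $\Phi$ is a nonconstant polynomial in $\xi_k$, with derivative $\phi_k'(\xi_k)-\phi_i'(\xi_i)$. If its leading term is $\lambda\xi_k^d$, set

$$
\omega_j=|\phi_k'(\xi_k)-\phi_i'(\xi_i)|+|\lambda|^{1/d}.
$$

Note that $\omega_j\lesssim M^2$ and $|\Phi|\lesssim M^3$. Finally, put

$$
W=\max_j\omega_j+\langle\Phi\rangle\min_j\omega_j .
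$$

Fix an index $o$, which will label the output, and fix $0<\theta\le\frac1{10}$. Let $b_o=\frac12-\theta$, and let $b_j>\frac12$ for $j\ne o$. Write $\sigma_j=\tau_j-\phi_j(\xi_j)$. We call a function $m\ge0$ on $\Gamma$ *admissible* if, for all $f_j\ge0$,

$$
\int_{\xi\in\Gamma}\int_{\tau\in\Gamma}m(\xi)\prod_{j=1}^3\frac{f_j(\xi_j,\tau_j)}{\langle\sigma_j\rangle^{b_j}}\lesssim\prod_{j=1}^3\|f_j\|_{L^2(\mathbb R^2)}. \tag{2.1}
$$

Any nonnegative function bounded by a finite sum of admissible functions is admissible.

**Lemma 4.** The function $m$ is admissible if

$$
m^2\lesssim\omega_o+M^{-15\theta}\Big(\max_j\omega_j+\min_j\langle\Phi\rangle^{2b_j}\omega_j\Big). \tag{2.2}
$$

In particular, it is admissible if

$$
m^2\lesssim\omega_o+M^{-21\theta}W. \tag{2.3}
$$

*Proof.* Since $\langle\Phi\rangle^{2b_j}\gtrsim M^{-6\theta}\langle\Phi\rangle$, (2.3) implies (2.2).

Put $w_o=\omega_o$, and $w_j=M^{-15\theta}\omega_j$ for $j\ne o$. Since $\sigma_1+\sigma_2+\sigma_3=-\Phi$, at each point some $\langle\sigma_j\rangle$ is $\gtrsim\langle\Phi\rangle$. Thus (2.2) gives
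$$m\lesssim\sum_jw_j^{1/2}\langle\sigma_j\rangle^{b_j}.$$

Insert the $j$-th term in (2.1). Apply Cauchy–Schwarz, first in $(\xi_k,\tau_k)$ and then in $(\xi_j,\tau_j)$. It remains to bound, uniformly in $(\xi_j,\tau_j)$,

$$
\iint\frac{w_j\,d\tau_k\,d\xi_k}{\langle\sigma_i\rangle^{2b_i}\langle\sigma_k\rangle^{2b_k}}\lesssim\int\frac{w_j\,d\xi_k}{\langle P\rangle^{q}},\qquad P=\sigma_j+\Phi,\quad q=2\min(b_i,b_k).
$$

Here we used Lemma 3(a). If $j=o$, then $q>1$ and Lemma 3(b) applies.

If $j\ne o$, then $q=1-2\theta$. Considering $\langle P\rangle\le M^5$ and $\langle P\rangle>M^5$ separately gives

$$
M^{-15\theta}\langle P\rangle^{-1+2\theta}\le\langle P\rangle^{-1-\theta}+M^{-4}.
$$

Lemma 3(b) handles the first term. For the second, $\omega_jM^{-4}\lesssim\langle\xi_k\rangle^{-2}$ is integrable. ∎

## 3. The bilinear estimates

For small $\varepsilon>0$ put

$$
X^s=X^{s,\frac12+\varepsilon},\quad \tilde X^s=X^{s,-\frac12+2\varepsilon},\quad
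Y^l=Y^{l,\frac12+10\varepsilon},\quad \tilde Y^l=Y^{l,-\frac12+11\varepsilon}.
$$

The larger exponent in $Y^l$ serves only to include the edge $l=s-2$.

**Proposition 5.** Assume (1.2). For all sufficiently small $\varepsilon>0$,

$$\|uv\|_{\tilde X^s}\lesssim\|u\|_{X^s}\|v\|_{Y^l}, \tag{3.1}$$

$$\|\partial_x(u_1\bar u_2)\|_{\tilde Y^l}\lesssim\|u_1\|_{X^s}\|u_2\|_{X^s}, \tag{3.2}$$

$$\|\partial_x(v_1v_2)\|_{\tilde Y^l}\lesssim\|v_1\|_{Y^l}\|v_2\|_{Y^l}. \tag{3.3}$$

As usual, the products are defined by continuous extension from Schwartz functions.

### Proof of (3.1) and (3.2)

By duality, both estimates concern the form $\iint u_1\bar u_2v\,dx\,dt$. By Plancherel, they reduce to (2.1) with phases $(-\xi^2,\xi^2,\xi^3)$ and the following parameters:

- for (3.1): $o=2$, $\theta=2\varepsilon$, $b_1=\frac12+\varepsilon$, $b_3=\frac12+10\varepsilon$;
- for (3.2): $o=3$, $\theta=11\varepsilon$, $b_1=b_2=\frac12+\varepsilon$.

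Write $\eta=\xi_3$, $\zeta=\xi_1-\xi_2$ and $N=\langle\eta\rangle$. Then $2\xi_{1,2}=\pm\zeta-\eta$, and

$$
\Phi=\eta(\eta^2+\zeta),\qquad \omega_{1,2}=1+|3\eta^2+\zeta\pm\eta|,\qquad \omega_3=4|\eta|.
$$

**Region $A=\{|\eta|\ge1,\ |\zeta|\le\eta^2/2\}$.** Here $|\Phi|\approx N^3$, $\omega_1\approx\omega_2\approx N^2$ and $\omega_3\approx N$. Hence

$$
W\approx N^4,\qquad M\lesssim N^2,\qquad N\lesssim\langle\xi_1\rangle\langle\xi_2\rangle\lesssim N^4 .
$$

**Region $B=\Gamma\setminus A$.** Here $N^2\lesssim\langle\zeta\rangle$, so $\langle\xi_1\rangle\approx\langle\xi_2\rangle\approx\langle\zeta\rangle\approx M$. We claim that $W\gtrsim M$.

Indeed, $W\ge\frac12(\omega_1+\omega_2)\ge1+|3\eta^2+\zeta|$, which suffices if $|\eta|<1$. If $|\eta|\ge1$, then every $\omega_j\ge1$, so also $W\ge|\eta^2+\zeta|$. The claim then follows from
$$2\zeta=3(\eta^2+\zeta)-(3\eta^2+\zeta).$$

**Two admissible functions.** For any $\kappa>0$ and all sufficiently small $\varepsilon$,

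$$N^{2}\,\mathbf 1_A+M^{\frac12-\kappa}\,\mathbf 1_B\quad\text{is admissible for the parameters of (3.1)},\tag{3.4}$$

$$N^{2-\kappa}\,\mathbf 1_A+M^{\frac12-\kappa}\,\mathbf 1_B\quad\text{is admissible for the parameters of (3.2)}.\tag{3.5}$$

Every term except $N^2\mathbf 1_A$ has square $\lesssim M^{-\kappa}W$, so (2.3) applies to it. For $N^2\mathbf 1_A$ we use (2.2). On $A$ we have $M^{-15\theta}\gtrsim N^{-60\varepsilon}$, while

$$
\langle\Phi\rangle^{2b_3}\omega_3\approx N^{4+60\varepsilon},\qquad
\langle\Phi\rangle^{2b_j}\omega_j\gtrsim N^{5-12\varepsilon}\quad(j=1,2).
$$

So (2.2) holds when $\varepsilon\le\frac1{72}$.

**The multipliers.** The multiplier of (3.1) is

$$
\frac{\langle\xi_2\rangle^s}{\langle\xi_1\rangle^sN^l}\lesssim N^{|s|-l}\,\mathbf 1_A+M^{3/8}\,\mathbf 1_B .
$$

On $A$ we used $\langle\xi_2\rangle^s\lesssim\langle\xi_1\rangle^sN^{|s|}$, and on $B$ we used $l>-\frac34$. If $s\ge0$, then $|s|-l\le2$ by (1.2). If $s<0$, then (1.2) gives $|s|-l<\frac3{16}+\frac34$. So (3.4) applies.

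The multiplier of (3.2) is at most

$$
\frac{N^{1+l}}{\langle\xi_1\rangle^s\langle\xi_2\rangle^s}\lesssim\big(N^{1+l-s}+N^{1+l-4s}\big)\mathbf 1_A+M^{(1+l-4s)/2}\,\mathbf 1_B ,
$$

where on $B$ we used $1+l>0$. Since $l<s+1$ and $l<4s$, (3.5) applies. ∎

### Proof of (3.3)

Now all phases are $\xi^3$, and $o=3$, $\theta=11\varepsilon$. We have

$$
\Phi=3\xi_1\xi_2\xi_3,\qquad \omega_j\approx|\xi_j||\xi_i-\xi_k|+|\xi_j|^{1/2},\qquad
m=|\xi_3|\Big(\frac{\langle\xi_3\rangle}{\langle\xi_1\rangle\langle\xi_2\rangle}\Big)^{l}.
$$

The fraction is bounded, so we may assume $-\frac34<l\le0$. Let $n=\min_j|\xi_j|$.

- If $M\le10$, then $m^2\lesssim|\xi_3|^{1/2}\lesssim\omega_3$.
- If $M>10$ and $n\ge M/10$, then $W\gtrsim M^{7/2}$ and $m^2\approx M^{2-2l}$, with $2-2l<\frac72$.
- If $M>10$ and $n<M/10$, then $\omega_j\gtrsim nM$ for the smallest frequency and $\omega_j\approx M^2$ for the other two. Thus $W\gtrsim n^2M^3$. If $n=|\xi_3|$, then $m^2\lesssim n^2M^{-4l}$, with $-4l<3$. Otherwise $m^2\lesssim M^2(1+n^2)\lesssim\omega_3+M^{-1}W$.

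In each case (2.3) holds for small $\varepsilon$. ∎

## 4. Proof of Theorem 1

Fix a real $\psi\in C_c^\infty(\mathbb R)$ equal to $1$ on $[-1,1]$. Let $\frac12<b<b+\varepsilon\le1$ and $0<T\le1$. We use the following standard linear facts; see [GTV, §2] and [T2, §§2.3, 2.6].

- **(L1)** $X^{s,b}\hookrightarrow C_b(\mathbb R;H^s)$, and $\|\psi(t)e^{it\partial_x^2}f\|_{X^{s,b}}\lesssim\|f\|_{H^s}$.
- **(L2)** $\big\|\psi(t/T)\int_0^te^{i(t-t')\partial_x^2}f(t')\,dt'\big\|_{X^{s,b}}\lesssim T^\varepsilon\|f\|_{X^{s,b-1+\varepsilon}}$.
- **(L3)** $X^{0,b}\hookrightarrow L^6(\mathbb R^2)$.

Facts (L1) and (L2) also hold for $Y^{l,b}$ and $e^{-t\partial_x^3}$.

For $s\ge0$ we have $\langle\xi_1-\xi_2+\xi_3\rangle^s\lesssim\sum_j\langle\xi_j\rangle^s$. Replacing Fourier transforms by their moduli, and using Hölder's inequality and (L3), we get

$$
\|u_1\bar u_2u_3\|_{\tilde X^s}\lesssim\|u_1\bar u_2u_3\|_{L^2_tH^s_x}\lesssim\sum_j\|u_j\|_{X^s}\prod_{k\ne j}\|u_k\|_{X^0}. \tag{4.1}
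$$

Write $z=(u,v)$, $Z^{s,l}=X^s\times Y^l$ and $U(t)=\operatorname{diag}(e^{it\partial_x^2},e^{-t\partial_x^3})$. Define

$$
\Psi z=\psi(t)U(t)z_0+\psi(t/T)\int_0^tU(t-t')\,(-iF,G_x)(t')\,dt'.
$$

By (L1), (L2), Proposition 5 and, if $\beta\neq0$, (4.1), we have on the ball of radius $r$ in $Z^{s,l}$

$$
\|\Psi0\|\le CR,\qquad\|\Psi z-\Psi z'\|\le CT^\varepsilon(r+r^2)\|z-z'\|. \tag{4.2}
$$

Take $r=2CR$, and choose $T$ with $CT^\varepsilon(r+r^2)\le\frac12$. Then $\Psi$ is a contraction of the ball. Its fixed point solves (1.1) on $[-T,T]$, is continuous in time, and is a Lipschitz function of $z_0$. If $v_0$ is real, the iteration keeps $v$ real.

The *Bourgain class* consists of the functions that agree, locally in time, with elements of $Z^{s,l}$. Suppose two solutions in this class agree at some time. On a sufficiently short interval about that time, the difference estimate gives $\|z-z'\|\le\frac12\|z-z'\|$ in the restriction norm (the infimum over extensions). So the set of times at which they agree is both open and closed. This proves uniqueness. The spaces increase as $\varepsilon$ decreases, so the solution does not depend on $\varepsilon$. ∎

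## 5. An a priori bound in $H^{1/2}\times L^2$

**Proposition 6.** Let $\alpha\gamma>0$. Let $(u,v)\in C(I;H^3\times H^3)$ solve (1.1) on an interval $I\ni0$, with $v$ real. Then

$$
\|u(t)\|_{H^{1/2}}^2+\|v(t)\|_{L^2}^2\le\Big(C\big(1+\|u_0\|_{H^{1/2}}^2+\|v_0\|_{L^2}^2\big)\Big)^{\exp(C|t|)},
$$

where $C$ depends only on $\alpha,\beta,\gamma$ and an upper bound for $\|u_0\|_{L^2}$.

*Proof.* We have $u\in C^1(I;H^1)$ and $v\in C^1(I;L^2)$, which justifies the differentiations below. From now on hats denote spatial Fourier transforms, so that

$$
\partial_t\hat u=-i\xi^2\hat u-i\hat F,\qquad \partial_t\hat v=i\eta^3\hat v+i\eta\hat G. \tag{5.1}
$$

Define

$$
\Lambda_3(m)=\iint m\;\hat u(\xi_1)\overline{\hat u(\xi_2)}\,\hat v(\eta)\,d\xi_1d\xi_2,\qquad \eta=\xi_2-\xi_1,
$$

$$
\Lambda_4(m)=\iiint m\;\hat u(\xi_1)\overline{\hat u(\xi_2)}\,\hat u(\xi_3)\overline{\hat u(\xi_4)}\,d\xi_1d\xi_2d\xi_3,\qquad \xi_4=\xi_1-\xi_2+\xi_3 .
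$$

**Step 1: only positive frequencies matter.** For a real Lipschitz function $a$, put $Q_a=\int a|\hat u|^2d\xi$ and $a_j=a(\xi_j)$. Use (5.1) and $\hat v(-\eta)=\overline{\hat v(\eta)}$, and symmetrize. This gives

$$
Q_a'=i\alpha\Lambda_3(a_1-a_2)+\tfrac{i\beta}2\Lambda_4(a_1-a_2+a_3-a_4). \tag{5.2}
$$

In particular $Q_1'=0$ and $Q_\xi'=-i\alpha\Lambda_3(\eta)$. Since $\int vv_{xxx}=\int v^2v_x=0$, we also have $\frac d{dt}\|\hat v\|_2^2=-2i\gamma\Lambda_3(\eta)$. Hence the mass $Q_1$ and the momentum $\frac\alpha{2\gamma}\|\hat v\|_2^2-Q_\xi$ are conserved. Implicit constants may now depend on a bound for the mass.

Fix a smooth $a\ge0$ with $a(\xi)=0$ for $\xi\le1$ and $a(\xi)=2\xi$ for $\xi\ge2$. Then $a(\xi)-\xi+3\approx\langle\xi\rangle$. Because $\alpha\gamma>0$,

$$
E:=2+\int\big(a(\xi)-\xi+3\big)|\hat u|^2d\xi+\frac\alpha{2\gamma}\|\hat v\|_2^2\approx1+\|u\|_{H^{1/2}}^2+\|v\|_2^2 .
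$$

By the two conservation laws, $E'=Q_a'$.

**Step 2: division by the phases.** The linear terms in (5.1) multiply the integrands of $\Lambda_3$ and $\Lambda_4$ by $i\Phi_3$ and $i\Phi_4$, where

$$
\Phi_3=\eta(\eta^2+\xi_1+\xi_2),\qquad \Phi_4=-\xi_1^2+\xi_2^2-\xi_3^2+\xi_4^2 .
$$

Define, almost everywhere,

$$
m_3=\frac{\alpha(a_1-a_2)}{\Phi_3},\qquad m_4=\frac{\beta(a_1-a_2+a_3-a_4)}{2\Phi_4}.
$$

We claim that

$$
|m_3|\lesssim\frac1{1+\eta^2+|\xi_1|+|\xi_2|},\qquad |m_4|\lesssim\frac1{\max_j\langle\xi_j\rangle}. \tag{5.3}
$$

The symbol $m_3$ vanishes unless $\mu=\max(\xi_1,\xi_2)\ge1$. In that case

$$
\eta^2+\xi_1+\xi_2=\eta^2-|\eta|+2\mu\ge\tfrac12\eta^2+\tfrac32\mu\gtrsim1+\eta^2+|\xi_1|+|\xi_2|.
$$

Since $|a_1-a_2|\lesssim|\eta|$, the first bound follows.

For the second, write $\xi_2=\xi_1+p$ and $\xi_4=\xi_1+q$, so that $\xi_3=\xi_1+p+q$. Then $\Phi_4=-2pq$ and

$$
a_1-a_2+a_3-a_4=\int_0^p\!\!\int_0^qa''(\xi_1+y+y')\,dy'\,dy .
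$$

The function $a''$ is bounded and supported in $[1,2]$. So this integral is $O(\min(|pq|,|p|,|q|))$, which gives $|m_4|\lesssim(1+|p|+|q|)^{-1}$. Moreover, the integral vanishes unless $|\xi_1|\le2+|p|+|q|$. This proves (5.3).

Put $K=\operatorname{Re}\big(\Lambda_3(m_3)+\Lambda_4(m_4)\big)$. In $(E-K)'$, the linear terms from (5.1) cancel (5.2). Up to constant factors, what remains is a sum of copies of $\Lambda_3(m_3)$ and $\Lambda_4(m_4)$ in which one $\hat u$ is replaced by $\hat F$, or $\hat v$ is replaced by $\eta\hat G$.

**Step 3: estimates at a fixed time.** By Sobolev's and Hölder's inequalities,
$$\|u\|_3^3\lesssim\|u\|_{H^{1/6}}^3\lesssim\|u\|_2^2\|u\|_{H^{1/2}}.$$
Hence

$$
\|\hat F\|_\infty\lesssim\|F\|_1\lesssim E^{1/2},\qquad\|\hat G\|_\infty\lesssim\|G\|_1\lesssim E .
$$

Splitting at $|\xi|=E$ and applying Cauchy–Schwarz gives

$$
J:=\int\langle\xi\rangle^{-1/3}|\hat u|\,d\xi\lesssim E^{1/6}\|u\|_2+E^{-1/3}\|u\|_{H^{1/2}}\lesssim E^{1/6}.
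$$

There are three kinds of terms in $(E-K)'$.

- *$\hat F$ in $\Lambda_4$.* Integrate in the other three frequencies, and bound $|m_4|$ by the product of their weights $\langle\xi_j\rangle^{-1/3}$. The term is $\lesssim\|\hat F\|_\infty J^3\lesssim E$.

- *$\hat F$ in $\Lambda_3$.* The kernel $(1+\eta^2+|\xi|)^{-1}$ belongs to $L^2(\mathbb R^2)$. So the term is $\lesssim\|\hat F\|_\infty\|u\|_2\|v\|_2\lesssim E$.

- *$\eta\hat G$ in $\Lambda_3$.* We have $|\eta m_3|\lesssim\langle\eta\rangle^{-1}$. Cauchy–Schwarz and $\langle\eta\rangle^{1/2}\lesssim\langle\xi\rangle^{1/2}+\langle\xi+\eta\rangle^{1/2}$ give
$$
\int|\hat u(\xi)||\hat u(\xi+\eta)|\,d\xi\lesssim\min\big(1,E^{1/2}\langle\eta\rangle^{-1/2}\big).
$$
So the term is
$$
\lesssim E\int\langle\eta\rangle^{-1}\min\big(1,E^{1/2}\langle\eta\rangle^{-1/2}\big)\,d\eta\lesssim E\log E .
$$

Thus $|(E-K)'|\lesssim E\log E$.

The correction itself is of lower order. By (5.3) and Cauchy–Schwarz,

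$$
|K|\lesssim\|u\|_2^2\int\langle\eta\rangle^{-2}|\hat v|\,d\eta+\|u\|_2^2J^2\lesssim E^{1/2}.
$$

So for a large constant $C_0$, the function $H=E-K+C_0$ satisfies $H\ge2$, $H\approx E$ and $|H'|\le CH\log H$. Therefore $\log H(t)\le e^{C|t|}\log H(0)$, which proves the proposition. ∎

## 6. Proof of Theorem 2

**Lemma 7.** Assume (1.2), $s\ge\frac12$ and $l\ge0$. Then there is an existence time in $H^s\times H^l$ that depends on the data only through a bound for their $H^{1/2}\times L^2$ norm. On this time interval the $H^s\times H^l$ norm grows by at most a constant factor.

*Proof.* In the notation of Section 3,

$$
\frac{\langle\xi_2\rangle^s}{\langle\xi_1\rangle^s+N^l}\lesssim(1+N^{s-l})\,\mathbf 1_A+\mathbf 1_B,
$$

$$
\frac{N^{1+l}}{\langle\xi_1\rangle^s\langle\xi_2\rangle^{1/2}+\langle\xi_1\rangle^{1/2}\langle\xi_2\rangle^s}\lesssim N^{1+l-s}\,\mathbf 1_A+M^{l/2-s}\,\mathbf 1_B .
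$$

Here $s-l\le2$, $1+l-s<2$ and $l/2-s<\frac14$. So (3.4) and (3.5) give

$$
\|uv\|_{\tilde X^s}\lesssim\|u\|_{X^s}\|v\|_{Y^0}+\|u\|_{X^0}\|v\|_{Y^l},\qquad
\|\partial_x|u|^2\|_{\tilde Y^l}\lesssim\|u\|_{X^s}\|u\|_{X^{1/2}}.
$$

The case $l=0$ of (3.3), together with $\langle\xi_3\rangle^l\lesssim\langle\xi_1\rangle^l+\langle\xi_2\rangle^l$, gives $\|\partial_x(v^2)\|_{\tilde Y^l}\lesssim\|v\|_{Y^l}\|v\|_{Y^0}$. Combining these bounds with (4.1), we obtain

$$
\|\Psi z\|_{Z^{s,l}}\le C\|z_0\|_{H^s\times H^l}+CT^\varepsilon\big(1+\|z\|_{Z^{1/2,0}}\big)^2\|z\|_{Z^{s,l}}.
$$

The pair $(\frac12,0)$ satisfies (1.2). By Section 4, the iterates $\Psi^n0$ converge in a ball of $Z^{1/2,0}$ whose radius depends only on $\|z_0\|_{H^{1/2}\times L^2}$. For $T$ small in terms of this radius, the last inequality bounds all iterates in $Z^{s,l}$ by $2C\|z_0\|_{H^s\times H^l}$. By Fatou's lemma the limit satisfies the same bound. ∎

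Lemma 7 with $s=l=3$, together with Proposition 6, shows that data in $H^3\times H^3$ with $v_0$ real give global solutions.

Now approximate arbitrary data in $H^{1/2}\times L^2$, with $v_0$ real, by such data. On any bounded time interval, Proposition 6 bounds the approximating solutions in $H^{1/2}\times L^2$ by one number $R$. Apply Theorem 1, with this $R$ and exponents $(\frac12,0)$, finitely many times. By Lipschitz dependence, the approximations converge on the whole interval to a solution, which also satisfies the bound of Proposition 6.

If the data lie in $H^s\times H^l$, apply Lemma 7 finitely many times. The solution stays in $H^s\times H^l$, with bounds that are uniform for bounded data and bounded times. Uniqueness and Lipschitz dependence follow from Theorem 1. ∎

## 7. Sharpness of the restriction $l<4s$

The following is [Wu, Theorem 1.2], with its implicit hypothesis $\gamma\neq0$ made explicit. The example is essentially Wu's.

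**Proposition 8.** Let $\gamma\ne0$, $l>4s$ and $T>0$. The solution map for smooth data has no extension that is $C^2$ at the origin from $H^s\times H^l$ to $C([0,T];H^s\times H^l)$.

*Proof.* Fix a small $t>0$ and let $u_0\in H^\infty$. By the fixed point equation, the solution with data $(\lambda u_0,0)$ satisfies $v(t)=\gamma\lambda^2w+O(\lambda^3)$ in $H^3$ as $\lambda\to0$, where

$$
\hat w(\eta)=i\eta e^{it\eta^3}\int_0^t\!\!\int e^{-it'\eta(\eta^2+\eta+2\xi)}\,\hat u_0(\xi+\eta)\overline{\hat u_0(\xi)}\,d\xi\,dt'.
$$

A $C^2$ extension would therefore force $\|w\|_{H^l}\lesssim\|u_0\|_{H^s}^2$.

For large $N$, let $I=\{\xi:|\xi+\frac12(N^2+N)|\le N^{-1}\}$ and $\hat u_0=\mathbf 1_I+\mathbf 1_{I+N}$. Then $\|u_0\|_{H^s}^2\approx N^{4s-1}$.

For $\eta\in[N,N+N^{-2}]$, the inner integral runs over a subset of $I$ of measure at least $N^{-1}$. On this set $|\eta(\eta^2+\eta+2\xi)|$ is bounded by an absolute constant. Since $t$ is small, the real part of the exponential is at least $\frac12$, so $|\hat w(\eta)|\gtrsim t$. Hence $\|w\|_{H^l}\gtrsim tN^{l-1}$. Letting $N\to\infty$ forces $l\le4s$. ∎
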